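\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dz}{\frac{dz}{2\pi i}}
\newcommand{\hj}{\hat{\jmath}}

\begin{document}

\title{\bf Gauge Invariant Overlaps and Three-Form Curvature for
Non-Abelian Identity-Based Marginal Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\normalsize
We evaluate observables of identity-based marginal solutions in bosonic
open string field theory when the values of the weighting function do not
commute. We show that current correlators on deformed wedge states reduce
exactly to undeformed ones. As a result, the gauge invariant overlap is
given by a matrix element of the holonomy of the weighting function along
the half string. The holonomy determines the gauge orbit, whereas the
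integral of the weighting function does not. The same reduction yields the
Kiermaier-Okawa-Zwiebach boundary state in every regular linear $b$-gauge.
It also yields a cubic observable, the three-form curvature on the space of
solutions, at finite deformation. The curvature is a fixed multiple of the
Wess-Zumino form. Its periods are quantized, and they forbid a smooth
choice of regular representatives over the whole $SU(2)$ moduli space.
\end{abstract}

\section{Introduction}

Cubic open string field theory \cite{Witten} has identity-based solutions
$\Psi_0$ which describe marginal deformations by chiral currents
\cite{TT,KT05}. They are specified by weighting functions $F_a$, one for
each current $j^a$. Their observables are hard to obtain directly, because
a trace of identity-based fields is a correlator on a cylinder of zero
circumference. For the gauge invariant overlap \cite{overlap,Ellwood},
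\begin{align}
 O_V(\Psi)=\langle I|V(i)|\Psi\rangle ,
\end{align}
Kishimoto and Takahashi \cite{KT13} overcame this difficulty by deriving
\begin{align}
 O_V(\Psi_0)=O_V(\Phi_T^{\rm ES})-O_V(\Phi_T).
\label{KTrel}
\end{align}
Here $\Phi_T^{\rm ES}$ is the Erler-Schnabl solution \cite{ES} and $\Phi_T$
is its counterpart in the theory expanded around $\Psi_0$ \cite{IKT}.
Maccaferri \cite{Mac} then constructed a gauge equivalent wedge-based
solution and computed its overlap and action. Related methods were applied
to the superstring and to the identity-based tachyon vacuum \cite{later}.

The relation (\ref{KTrel}) holds for any current algebra. To our knowledge,
however, its last term has been evaluated for charged $V$ only when the
currents in the solution commute. For non-commuting currents,
Ref.~\cite{IKT} gives the deformed disk partition function to all orders
and the overlap to first order. Ref.~\cite{Mac} remarks that most of its
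results extend to this case, but carries out the calculation for a single
current. In Refs.~\cite{IKT,KT13} the half-string integrals $f_a$ of $F_a$
are taken to be the gauge invariant parameters in general.

A further problem has arisen recently. Choi \cite{Choi} introduced a gauge
invariant three-form $H$ on the space of solutions. He proposed that it is
the Kalb-Ramond field strength when the solutions sweep out the moduli space
of a point-like brane, and asked whether its periods are quantized. He
studied $H$ through first order in the marginal couplings, whereas the
periods require its value at finite deformation.

In this paper we treat both problems for arbitrary non-commuting weighting
functions. The answers depend on $F_a$ only through the path-ordered
exponential
\begin{align}
 g={\rm P}\exp\left(-\frac{1}{\sqrt2}\int_{C_{\rm left}}
 d\xi\,F_a(\xi)\,t^a\right),
\label{gintro}
\end{align}
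where $t^a$ are the Lie algebra generators and $C_{\rm left}$ is the unit
half circle from $-i$ to $i$. Writing $\rho(g)$ for the action of the
holomorphic zero modes on closed string states, we obtain
\begin{align}
 O_V(\Psi_0)&=O_{V-\rho(g)^{-1}V}(\Phi_T^{\rm ES}),
\label{res1}\\
 |B_*(\Psi_0)\rangle&=\rho(g)|B\rangle,
\label{res2}\\
 H&=6i\,{\cal T}\,\frac{k}{12\pi}\tr(g^{-1}dg)^3 .
\label{res3}
\end{align}
In (\ref{res2}), $|B_*\rangle$ is the state of Kiermaier, Okawa and Zwiebach
\cite{KOZ}, which extends the overlap off shell. Equation (\ref{res3}) is
written for a simple algebra at level $k$, and ${\cal T}$ is the brane
tension. We also show that solutions with equal $g$ are gauge equivalent,
and that the $f_a$ are not gauge invariant in the non-Abelian case.

Several ideas come from earlier work. Removing a chiral background field by
a complexified gauge transformation, and classifying loop group orbits by
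holonomy, are standard in current algebra \cite{PW}. For one current, a
transformation of this kind was applied to these solutions in
Refs.~\cite{TT,Mac}. The right-hand side of (\ref{res2}) is the boundary
state expected from conformal field theory \cite{RS}. The Wess-Zumino form
was found as a higher Berry curvature of boundary conditions in
Ref.~\cite{Berry}, by using boundary condition changing operators. What we
add is the derivation of (\ref{res1})--(\ref{res3}) from the string field,
together with their consequences for its gauge orbits.

Section \ref{sec:overlap} introduces the holonomy and a reduction formula
for deformed wedge states, and applies them to the overlap and the boundary
state. Section \ref{sec:H} deals with the three-form and its periods.
Section \ref{sec:RM} discusses the scope of the results. The reduction
formula is proved in the two appendices.

\section{Analytic evaluation of the overlap for non-Abelian marginal
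solutions\label{sec:overlap}}

\subsection{Identity-based marginal solutions and their holonomy}

Let $\mathfrak g$ be a finite-dimensional complex Lie algebra, not
necessarily semisimple, with an invariant symmetric form $\kappa$. Let $G$
be the corresponding connected and simply connected group. We suppose that
the matter theory has weight-one primary currents $j_X$, linear in
$X\in\mathfrak g$, with the operator product expansion (OPE)
\begin{align}
 j_X(z)\,j_Y(w)\sim\frac{\kappa(X,Y)}{(z-w)^2}+\frac{j_{[X,Y]}(w)}{z-w}.
\label{OPE}
\end{align}
The boundary condition is assumed to preserve these currents, so that the
doubling trick applies. We consider closed string states $\phi$ which are
local with respect to the currents and lie in finite-dimensional
representations of the zero modes
\begin{align}
 \rho(X)\phi=\oint\frac{d\zeta}{2\pi i}\,j_X(\zeta)\,\phi(0).
\label{rho}
\end{align}
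Then $\rho$ integrates to a representation of $G$.

We use the fields $K,B,c$ of Ref.~\cite{ES} and omit the star symbol. The
state $e^{-tK}$ is a strip of width $t$ in the sliver coordinate $z$, and a
factor further to the left in a product sits at larger ${\rm Re}\,z$. A
trace of total width $L$ is a correlator on the cylinder $C_L$, which
$\zeta=e^{2\pi iz/L}$ maps to the unit disk. We write $\Tr_\phi$ when $\phi$
is inserted at $\zeta=0$ in the coordinate $\zeta$. In particular
$O_V=\Tr_V$ for $V=c\bar c\,\varphi$, with $\varphi$ a matter primary of
weight $(1,1)$.

By a profile we mean a smooth, compactly supported, $\mathfrak g$-valued
function on the imaginary axis. Integrals over $z$ run upward along this
axis, and $\partial$ is the derivative with respect to $z$ along it. A
profile $X$ defines the identity-based field
$j[X]=\int\dz\,j_{X(z)}(z)$. As shown in Appendix \ref{app:A},
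\begin{align}
 \big[j[X],j[Y]\big]=j\big[[X,Y]\big]+\int\dz\,\kappa(\partial X,Y),
 \qquad
 \big[K,j[X]\big]=-j[\partial X].
\label{comm}
\end{align}
The marginal solution \cite{TT,KT05} with profile $A$ is, in the notation of
Ref.~\cite{Mac},
\begin{align}
 \Psi_A=\int\dz\,c(z)\left(j_{A(z)}(z)+\frac12\kappa(A(z),A(z))\right).
\label{sol}
\end{align}
It is the solution $\Psi_0$ of Ref.~\cite{KT13} under the identifications
\begin{align}
 j^a=j_{t^a},\qquad g^{ab}=-\kappa(t^a,t^b),\qquad
 A\,dz=-\frac{1}{\sqrt2}F_a(\xi)\,t^a\,d\xi ,
\label{dict}
\end{align}
where $z=\frac2\pi\arctan\xi-\frac12$. The parameters
$f_a=\int_{C_{\rm left}}\frac{d\xi}{2\pi i}F_a$ are then given by
$\int A\,dz=-\sqrt2\,\pi i\,f_at^a$. We denote the BRST operator around the
solution by $Q_A=Q_B+[\Psi_A,\,\cdot\,]$, with a graded commutator.

Define the parallel transport $h(z)\in G$ and the holonomy $g$ by
\begin{align}
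 \partial h=A\,h,\qquad h(-i\infty)=1,\qquad g=h(+i\infty).
\label{hol}
\end{align}
This is (\ref{gintro}). Every element of $G$ is the holonomy of some
profile. Compact support keeps the currents away from the midpoint. Since
our results depend on $A$ only through $g$, they extend to integrable
weighting functions, such as those of Ref.~\cite{KT13}, by removing a
midpoint cutoff at the end.

Let us see how gauge transformations act on $A$. From
$Q_Bj_X=\partial(cj_X)$ for constant $X$, and from (\ref{comm}), we find for
any profile $X$ that
\begin{align}
 Q_A\,j[X]=\int\dz\,c\,\big(j_{D_AX}+\kappa(A,D_AX)\big),
 \qquad D_AX\equiv-\partial X+[A,X],
\label{gauge}
\end{align}
where we used $\kappa(A,[A,X])=0$. This is the variation of (\ref{sol})
under $\delta A=D_AX$.

Now suppose that $A_0$ and $A_1$ have the same holonomy. Because $G$ is
simply connected, their transports are joined by a smooth homotopy
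$h_u(z)$, $0\le u\le1$, which equals $1$ far below and $g$ far above. Then
$A_u=\partial h_u\,h_u^{-1}$ and $X_u=-\partial_uh_u\,h_u^{-1}$ are profiles,
and they satisfy $\partial_uA_u=D_{A_u}X_u$. By (\ref{gauge}),
\begin{align}
 \frac{d}{du}\Psi_{A_u}=Q_{A_u}\,j[X_u].
\label{flow}
\end{align}
Thus \emph{solutions with the same holonomy are gauge equivalent}.

\subsection{Traces of deformed wedge states\label{sec:traces}}

The deformed Hamiltonian $K_A=Q_AB$, called $K'$ in Refs.~\cite{IKT,KT13},
and its variation under $\delta A=Y$ are
\begin{align}
 K_A&=K+J_A,\qquad J_A=j[A]+\frac12\int\dz\,\kappa(A,A),\\
 \hj[Y]&=j[Y]+\int\dz\,\kappa(A,Y).
\end{align}
We define $e^{-tK_A}$ by its Dyson series in $J_A$. In Appendix \ref{app:B}
we prove the following reduction formula in the matter sector. For any
profiles $A,Y_1,\dots,Y_N$ with $N\ge0$, any $\phi$, and any widths
$t_r\ge0$ with positive sum,
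\begin{align}
 &\Tr_\phi\left(e^{-t_0K_A}\,\hj[Y_1]\,e^{-t_1K_A}\cdots
 \hj[Y_N]\,e^{-t_NK_A}\right)\nonumber\\
 &\quad=\Tr_{\rho(g)^{-1}\phi}\left(e^{-t_0K}j[h^{-1}Y_1h]\,e^{-t_1K}\cdots
 j[h^{-1}Y_Nh]\,e^{-t_NK}\right).
\label{master}
\end{align}
The expansion of the left-hand side in powers of $A$ converges for every
$A$. The special case $N=0$, $\phi=1$ was proved in Ref.~\cite{IKT}.

To apply (\ref{master}) we must relate observables to traces of non-zero
width. Let $A(\lambda)$ be a smooth family of profiles, and put
$\psi_l=\partial\Psi_A/\partial\lambda^l$. Consider a smooth gauge
equivalent family
\begin{align}
 \tilde\Psi=U^{-1}(Q_B+\Psi_A)U .
\label{rep}
\end{align}
We call $\tilde\Psi$ a \emph{regular representative} if the usual rules of
the theory apply to it in the following sense. Take any product of $B$,
$\Psi_A$, $e^{-uK_A}$, $U^{\pm1}$, $\tilde\Psi$, their derivatives and their
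BRST transforms. Suppose that it contains $\tilde\Psi$, or a derivative of
$\tilde\Psi$, or a strip $e^{-tK_A}$ of fixed width $t>0$. Then $\Tr$ and
$\Tr_V$ are required to exist on it, to be graded cyclic, to vanish on its
$Q_B$ transform, and to commute with differentiation and integration in the
parameters.

An explicit example, as a power series in $A$, is provided by the Zeze map
described in Ref.~\cite{Mac}:
\begin{align}
 U^{-1}=1+B\int_0^1du\,e^{-uK}\,\Psi_A,\qquad
 \tilde\Psi=e^{-K}\,\Psi_A\,U .
\label{Zeze}
\end{align}
The second equation follows from
$Q_BU^{-1}=U^{-1}\Psi_A-e^{-K}\Psi_A$. At each order in $A$, the traces in
question are integrals over compact sets of widths, with the circumference
bounded away from zero. Their integrands are smooth by Appendix
\ref{app:A}, so the usual contour arguments for cyclicity and BRST
invariance apply without any subtraction.

For any regular representative, we have
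\begin{align}
 U(\partial_l\tilde\Psi)U^{-1}&=\psi_l+Q_A(\partial_lU\,U^{-1}),
\label{ex1}\\
 e^{-tK_A}&=1-Q_A\left(B\int_0^tdu\,e^{-uK_A}\right),
\label{ex2}
\end{align}
and both fields are $Q_A$-closed. In a trace of factors
$\partial_l\tilde\Psi$, we first conjugate each factor by $U$. We next insert
$e^{-tK_A}$ after each factor by (\ref{ex2}), and finally drop the exact
terms in (\ref{ex1}). Each of the last two steps changes the product by
$Q_A$ of a product of the allowed kind. Hence, for positive widths,
\begin{align}
 \partial_lO_V(\tilde\Psi)&=\Tr_V\left(\psi_l\,e^{-tK_A}\right),
\label{reg1}\\
 \Tr\left(\partial_l\tilde\Psi\,\partial_m\tilde\Psi\,
 \partial_n\tilde\Psi\right)
 &=\Tr\left(\psi_l\,e^{-t_1K_A}\,\psi_m\,e^{-t_2K_A}\,
 \psi_n\,e^{-t_3K_A}\right).
\label{reg3}
\end{align}
The right-hand sides do not contain $U$. We therefore use them to define
these observables for $\Psi_A$ itself, with $O_V=0$ at $A=0$.

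\subsection{The gauge invariant overlaps\label{sec:OV}}

The correlator of $c\bar c$ at $\zeta=0$ with $c(\zeta)$ is proportional to
$\zeta$. On $C_t$ it is therefore independent of the position of $c(z)$ and
proportional to $t$. We can write
\begin{align}
 \Tr_V\left(c(z)\,e^{-tK}\right)=t\,{\cal D}(V),\qquad
 {\cal D}(V)=\Tr_V\left(c\,\frac{1}{1+K}\right)=O_V(\Phi_T^{\rm ES}).
\end{align}
The zero modes commute with the Virasoro generators, so $\rho(g)^{-1}V$ is
again on shell. Since $J_A$ contains no ghosts, (\ref{master}) with $N=0$
gives
\begin{align}
 \Tr_V\left(c\,e^{-tK_A}\right)=t\,{\cal D}\big(\rho(g)^{-1}V\big).
\label{cK}
\end{align}
In (\ref{reg1}) we may replace $c(z)$ by $c$, which turns $\psi_l$ into
$c\,\partial_lK_A$. The matter correlator is invariant under rotations of
the disk, so that
\begin{align}
 \Tr_V\left(\psi_l\,e^{-tK_A}\right)
 =-\frac1t\,\partial_l\Tr_V\left(c\,e^{-tK_A}\right)
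 =-\partial_l\,{\cal D}\big(\rho(g)^{-1}V\big).
\end{align}
Integrating from $A=0$, we obtain
\begin{align}
 O_V(\Psi_A)={\cal D}(V)-{\cal D}\big(\rho(g)^{-1}V\big),
\label{main}
\end{align}
which is (\ref{res1}). This derivation does not rely on (\ref{KTrel}), but
the two agree. Indeed
$O_V(\Phi_T)=\int_0^\infty dt\,e^{-t}\,\Tr_V(c\,e^{-tK_A})$ \cite{IKT},
and this equals ${\cal D}(\rho(g)^{-1}V)$ by (\ref{cK}).

We first check the Abelian case. If $V$ has charge $q$ under a single
current, then (\ref{dict}) gives $\rho(g)^{-1}V=e^{\sqrt2\pi ifq}V$. For the
Wilson line current on a circle of radius $R$, a state of winding number $w$
has $q=wR/\sqrt{2\alpha'}$ \cite{IKT}. We recover the factor
$1-\exp(i\pi wRf/\sqrt{\alpha'})$ of Ref.~\cite{KT13}.

For a non-Abelian example, let $X^{25}$ be a Neumann direction at the
self-dual radius, so that $G=SL(2,\mathbb C)$ at level one. Let $X^{24}$ be a
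non-compact Dirichlet direction. We multiply the four primaries of weight
$(\frac14,\frac14)$ by $c\bar c\,e^{ipX^{24}}$ with $\alpha'p^2=3$. This
gives on-shell operators in the product of a holomorphic and an
antiholomorphic doublet. The functional ${\cal D}$ is an invariant pairing of
the two doublets. It is non-zero on the winding states, and hence
non-degenerate. We can thus label the operators by $2\times2$ matrices $M$,
with $\rho(g)V_M=V_{gM}$ and ${\cal D}(V_M)=\tr M$. Then
\begin{align}
 O_{V_M}(\Psi_A)=\tr\big((1-g^{-1})M\big).
\label{su2}
\end{align}
These four overlaps determine $g$. Together with (\ref{flow}), this shows
that the gauge classes of the solutions (\ref{sol}) in this background are
in one-to-one correspondence with $SL(2,\mathbb C)$, in agreement with the
boundary states of Ref.~\cite{GRW}. The class of
$g=-\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ contains no
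single-current solution, because this element is not the exponential of a
traceless matrix.

We can now test the role of the parameters $f_a$. Take scalar bump functions
$\beta_1,\dots,\beta_4$ with $\int\beta_r\,dz=1$, whose supports are disjoint
and ordered upward, and put
\begin{align}
 A=\frac{i\pi}{2}\big((\beta_1-\beta_3)\,\sigma_1
 +(\beta_2-\beta_4)\,\sigma_2\big).
\end{align}
All the $f_a$ vanish. Nevertheless
\begin{align}
 g=(-i\sigma_2)(-i\sigma_1)(i\sigma_2)(i\sigma_1)=-1,\qquad
 O_{V_M}(\Psi_A)=2\,O_{V_M}(\Phi_T^{\rm ES}),
\end{align}
so the solution is not trivial. Conversely, $A=2\pi i\,\beta_1\sigma_3$ has
non-zero $f_3$ and $g=1$, so it is pure gauge by (\ref{flow}). The
identification of the $f_a$ as the invariant parameters therefore fails for
non-commuting currents. This does not affect the explicit calculations of
Ref.~\cite{KT13}, which use profiles along a fixed direction of
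$\mathfrak g$.

\subsection{The relation to boundary states}

The formula (\ref{master}) does not require $\phi$ to be on shell, so it can
be applied to the construction of Ref.~\cite{KOZ}. There one chooses a
length $L>0$ and a regular linear $b$-gauge, whose vector field $v(\xi)$
obeys ${\rm Re}(\bar\xi v(\xi))>0$ on the unit circle. In the coordinate $w$
with $dw=d\xi/v$, the doubled half string is a curve
$\gamma(\vartheta)=w(e^{i\vartheta})$, $|\vartheta|\le\pi/2$. In our ordering
convention, the state is
\begin{align}
 |B_*(\Psi)\rangle=e^{\frac{\pi^2}{L}(L_0+\bar L_0)}\oint_L{\rm P}\exp
 \left[-\int_0^Ldt\,\big({\cal L}(t)+\{{\cal B}(t),\Psi\}\big)\right].
\label{KOZ}
\end{align}
Here ${\cal L}(t)$ and ${\cal B}(t)$ are the integrals of the
energy-momentum tensor and of $b$ along $t+\gamma$, and $\oint_L$ identifies
$w\sim w+L$. Owing to the prefactor, contraction with $\phi$ inserts $\phi$
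at the center of the disk in the coordinate $e^{2\pi iw/L}$. For $\Psi=0$ one
obtains the original boundary state $|B\rangle$.

The expression (\ref{sol}) keeps its form in the coordinate $w$ if $A\,dz$
is transformed as a one-form, because $cj$ and $c$ are primaries of weights
$0$ and $-1$. This change of coordinate leaves $g$ unchanged. The field
$\Psi_A$ adds no surface, and $\{{\cal B}(t),\Psi_A\}$ is just $J_A$ placed on
$t+\gamma$. The contraction of (\ref{KOZ}) with $\phi$ is therefore the Dyson
series of $\Tr_\phi e^{-LK_A}$, with the imaginary axis replaced by $\gamma$.

Since ${\rm Im}\,\gamma'={\rm Re}(\bar\xi v)/|v|^2>0$, the curve $\gamma$ is
a graph over an interval of the imaginary axis, and we can extend it to a
graph over the whole axis. The appendices prove (\ref{master}) for all such
contours. We conclude that
\begin{align}
 \langle B_*(\Psi_A)|\phi\rangle=\langle B|\rho(g)^{-1}\phi\rangle .
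\end{align}
This is (\ref{res2}), as the BPZ product is invariant under $\rho$. It holds
for every $L$ and every regular linear $b$-gauge, including Siegel gauge,
with no BRST exact remainder. Here the identity-based solution is inserted
directly, and no representative $\tilde\Psi$ is needed.

\section{Analytic evaluation of the three-form curvature\label{sec:H}}

\subsection{The cubic trace}

For a family of solutions $\Psi(\lambda)$, Ref.~\cite{Choi} defines a
two-form, which we call $\omega$, and its curvature $H=d\omega$:
\begin{align}
 \omega_{mn}&=\Tr\big(\Psi\,(\partial_m\Psi\,\partial_n\Psi
 -\partial_n\Psi\,\partial_m\Psi)\big),
\label{omega}\\
 H_{lmn}&=3\Tr\big(\partial_l\Psi\,(\partial_m\Psi\,\partial_n\Psi
 -\partial_n\Psi\,\partial_m\Psi)\big).
\label{Hdef}
\end{align}
To find $H$ we evaluate the right-hand side of (\ref{reg3}), in which
\begin{align}
 \psi_l=\int\dz\,c(z)\big(j_{\partial_lA}(z)+\kappa(A,\partial_lA)\big).
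\end{align}
Put $L=t_1+t_2+t_3$ and $S_{rs}=\frac L\pi\sin\frac{\pi(z_r-z_s)}{L}$. The
undeformed correlators on $C_L$ are
\begin{align}
 \langle c(z_1)c(z_2)c(z_3)\rangle&=S_{12}S_{13}S_{23},
\label{ccc}\\
 \langle j_{X_1}(z_1)j_{X_2}(z_2)j_{X_3}(z_3)\rangle
 &=\frac{Z\,\kappa([X_1,X_2],X_3)}{S_{12}S_{13}S_{23}} .
\label{jjj}
\end{align}
Here $Z$ is the matter disk partition function, per unit volume of any
non-compact Neumann directions. In this normalization the tension, that is,
minus the energy of the tachyon vacuum \cite{ES}, is ${\cal T}=Z/2\pi^2$.

The ghost correlator (\ref{ccc}) is a finite sum of products of functions of
the individual $z_r$. These scalar functions can be absorbed into the
profiles $Y_r$, and they commute with conjugation by $h$. We can therefore
apply (\ref{master}) with $\phi=1$ term by term. It replaces $K_A$ by $K$,
and $\psi_l$ by the integral of $cj$ with the profile
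$h^{-1}(\partial_lA)h$.

All position dependence now cancels between (\ref{ccc}) and (\ref{jjj}), so
the three integrals factorize. From (\ref{hol}) we have
$h^{-1}(\partial_lA)h=\partial(h^{-1}\partial_lh)$, and hence
\begin{align}
 \int\dz\,h^{-1}(\partial_lA)\,h=\frac{\theta_l}{2\pi i},\qquad
 \theta_l\equiv g^{-1}\partial_lg .
\end{align}
It follows that
\begin{align}
 \Tr\left(\psi_l\,e^{-t_1K_A}\,\psi_m\,e^{-t_2K_A}\,
 \psi_n\,e^{-t_3K_A}\right)
 =\frac{iZ}{8\pi^3}\,\kappa([\theta_l,\theta_m],\theta_n).
\label{cubic}
\end{align}
This is independent of the widths, as (\ref{reg3}) requires, so the strips
can be shrunk to zero in any manner. It is also totally antisymmetric.
Substituting it into (\ref{Hdef}), we arrive at
\begin{align}
 H_{lmn}=\frac{3iZ}{4\pi^3}\,\kappa([\theta_l,\theta_m],\theta_n),
\label{H}
\end{align}
which is exact for every $\mathfrak g$ and every profile. At $A=0$ it is six
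times the three-point coefficient of the marginal operators, in agreement
with the leading term found in Ref.~\cite{Choi}.

\subsection{The relation to the Wess-Zumino term}

Let $\mathfrak g$ be simple and $\kappa(X,Y)=k\tr(XY)$ with $k\neq0$. We
normalize $\tr$ so that long roots have squared length two; for $SU(N)$ it is
the trace in the defining representation. We take $A\,dz$ in the compact real
form, so that $g$ lies in the compact simply connected group $G_c$. The
components of $\tr(g^{-1}dg)^3$ are $3\tr([\theta_l,\theta_m]\theta_n)$, and
(\ref{H}) becomes
\begin{align}
 H=6i\,{\cal T}\,H_{\rm WZ},\qquad
 H_{\rm WZ}=\frac{k}{12\pi}\tr(g^{-1}dg)^3 .
\label{WZ}
\end{align}
This is (\ref{res3}). If the reference brane is a point on the group
manifold, then $g$ is its displacement and $H_{\rm WZ}$ is the Kalb-Ramond
field strength. Equation (\ref{WZ}) thus establishes the proposal of
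Ref.~\cite{Choi} for these backgrounds at the level of the curvature, and
fixes the constant of proportionality.

The form $H$ is pulled back from $G_c$, where
$\tr(g^{-1}dg)^3/24\pi^2$ generates $H^3(G_c,\mathbb Z)$. For a smooth map
$g$ from a closed oriented three-manifold $\Sigma$ to $G_c$, with winding
number $\nu\in\mathbb Z$, we get
\begin{align}
 \int_\Sigma H=12\pi i\,{\cal T}\,k\,\nu .
\label{period}
\end{align}
The periods are therefore quantized in units set by the tension.

The periods restrict gauge fixing. Suppose that $\tilde\Psi(p)$,
$p\in\Sigma$, is a smooth single-valued family of solutions. Suppose also
that near each point it is a regular representative of a family (\ref{sol})
with holonomy $g(p)$. The profile and the gauge transformation $U$ need only
exist locally, and $U$ need not be built from the currents. Then
(\ref{omega}) defines $\omega$ on all of $\Sigma$, and $d\omega$ is given by
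(\ref{WZ}) near every point. Stokes' theorem and (\ref{period}) imply
\begin{align}
 \nu=0 .
\end{align}
In particular we may take $\Sigma=G_c=SU(2)$ with $g$ the identity map, for
which $|\nu|=1$. We conclude that \emph{no smooth family of regular
representatives covers the $SU(2)$ moduli space exactly once}. This applies
already to a single boson at the self-dual radius. The argument parallels
Singer's treatment of the Gribov ambiguity \cite{Singer}, and the
interpretation of higher Berry periods as obstructions in Ref.~\cite{KS}.

\section{Concluding remarks\label{sec:RM}}

We have evaluated the overlap of identity-based marginal solutions in closed
form for non-commuting weighting functions, and extended the result to
off-shell closed string states. The invariant which enters is the holonomy
along the half string. The same reduction formula determines the three-form
curvature at finite deformation, and with it a quantized flux through the
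moduli space.

These results have some limitations. They concern chiral currents preserved
by the boundary. The representative (\ref{Zeze}) was used as a power series
in $A$: we proved that the series for its overlap and its three-form
converge, but not that the string field itself does. Equal holonomy always
implies gauge equivalence, while the converse follows from our argument only
when the overlaps separate the elements of $G$, as they do in (\ref{su2}).
Finally, the obstruction applies to a particular gauge, such as Siegel gauge,
provided that its marginal solutions are regular representatives of
(\ref{sol}). We have not examined this condition.

The proof of (\ref{master}) uses only the current algebra. It would be
interesting to repeat it for the supercurrents of Ref.~\cite{KT05}, and to
look for the analogue of (\ref{WZ}) in superstring field theory.

\appendix

\section{Smeared correlators and a derivation of (\ref{comm})\label{app:A}}

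In both appendices the contour is a smooth curve $\gamma$ of the form
$z=\alpha(y)+iy$, $y\in\mathbb R$, with $\alpha$ real and $\alpha'$ bounded.
Profiles are functions of $y$, and $\partial=(\alpha'+i)^{-1}d/dy$. The
imaginary axis is the case $\alpha=0$.

A trace of undeformed strips and fields $j[X_r]$ is, by definition,
\begin{align}
 {\cal F}(x)=\int\prod_{r=1}^N\frac{dz_r}{2\pi i}\,
 \Big\langle\phi\,\prod_{r=1}^Nj_{X_r(z_r)}(z_r+x_r)\Big\rangle_{C_L},
 \qquad x_1>\dots>x_N>x_1-L .
\label{F}
\end{align}
We first show that it remains smooth when strips shrink to zero width at
fixed $L>0$.

Let $d(x)$ be the smallest of the $N$ cyclic gaps between the $x_r$. Since
$\alpha'$ is bounded, the distance between two insertions is at least a
constant times $d(x)$. The supports are compact, and the correlator has only
poles of finite order at coincident points. Hence
\begin{align}
 |{\cal F}(x)|\le C\,d(x)^{-p}\prod_r\sup|X_r| ,
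\label{bound}
\end{align}
where $C$ and the integer $p$ are the same for all profiles supported in a
given compact set. By integration by parts, $\partial/\partial x_r$ replaces
$X_r$ with $-\partial X_r$. Every derivative of ${\cal F}$ therefore obeys a
bound of the form (\ref{bound}) with the same exponent $p$.

Fix an interior point $x_*$. On the segment $(1-u)x_*+ux$, concavity gives
$d\ge(1-u)\,d(x_*)$. In Taylor's formula of order $p$ along this segment, the
integral remainder carries the weight $(1-u)^p$, which cancels the
singularity of the bound. Thus ${\cal F}$ is bounded up to the boundary in
terms of the $C^{p+1}$ norms of the profiles. The same argument applies to
all its derivatives. Consequently ${\cal F}$ extends smoothly to the closed
region, and it is a continuous multilinear functional of the profiles.

In particular, every term of the Dyson series is finite. Ghost correlators
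of $c$ and $B$ are entire in the positions of the $c$'s for a fixed ordering,
so they only multiply the test function by a smooth factor. On the imaginary
axis, rescaling $z$ converts a change of $L$ into a smooth change of the
profiles. This gives the smoothness used in section \ref{sec:traces}.

The integration by parts above is the second relation in (\ref{comm}). For
the first, note that $[j[X],j[Y]]$ is the jump of (\ref{F}) when the contour
of $X$ crosses that of $Y$, with the other insertions kept away. The regular
part of the OPE has no jump. For the poles, the Plemelj formula gives
\begin{align}
 \lim_{\epsilon\to0^+}\int_\gamma\dz\,X(z)\left[\frac{1}{(z+\epsilon-w)^{n+1}}
 -\frac{1}{(z-\epsilon-w)^{n+1}}\right]=\partial^nX(w)
\end{align}
for $w\in\gamma$ and $n=0,1$. Inserting (\ref{OPE}) yields (\ref{comm}). By
continuity it remains valid when other gaps vanish.

These relations also confirm the equation of motion for profiles which are
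not analytic. They give
$\Psi_A^2=\frac12\int\dz\,\kappa(A,A)\,(\partial c)\,c$, which cancels
$Q_B\Psi_A=\frac12\int\dz\,\kappa(A,A)\,c\,\partial c$.

\section{A derivation of (\ref{master})\label{app:B}}

Denote the left-hand side of (\ref{master}) by $W(A,Y;\phi)$, and put
$L=\sum_rt_r$. We work order by order in $A$ until the last step, so that
Appendix \ref{app:A} justifies each manipulation.

For a $\mathfrak g$-valued function $X$, define
\begin{align}
 \delta_XA=D_AX,\qquad \delta_XY_r=[Y_r,X].
\end{align}
If $X$ has compact support, (\ref{comm}) and the invariance of $\kappa$ give
\begin{align}
 \big[K_A,j[X]\big]&=j[D_AX]-\int\dz\,\kappa(A,\partial X)=\delta_XK_A,\\
 \big[\hj[Y],j[X]\big]&=j\big[[Y,X]\big]-\int\dz\,\kappa(Y,\partial X)
 =\delta_X\big(\hj[Y]\big).
\end{align}
In the last expression, both $Y$ and the $A$ contained in $\hj$ are varied.
By Duhamel's formula,
\begin{align}
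 \big[e^{-tK_A},j[X]\big]
 =-\int_0^tdu\,e^{-uK_A}\,(\delta_XK_A)\,e^{-(t-u)K_A}=\delta_Xe^{-tK_A}.
\label{Duh}
\end{align}
Thus $\delta_XW$ is the trace of the commutator of the whole product with
$j[X]$. The two terms of this commutator place $j[X]$ at $x=0$ and at $x=L$,
which are the same curve on the cylinder. Hence
\begin{align}
 \delta_XW=0\qquad\mbox{for compactly supported }X .
\label{Ward0}
\end{align}

Next, choose $y_0$ so that $A$ and all the $Y_r$ are supported in $|y|<y_0$.
Let $X$ vanish for $y\le-y_0$ and equal a constant $X_+$ for $y\ge y_0$. Then
$\delta_XA$ and $\delta_XY_r$ are still profiles. Take a smooth function
$\chi(y)$ which is $1$ for $y\le y_0+1$ and $0$ for $y\ge y_0+2$. We can apply
(\ref{Ward0}) to $\chi X$, for which
\begin{align}
 \delta_{\chi X}A=\delta_XA-(\partial\chi)X_+,\qquad
 \delta_{\chi X}Y_r=\delta_XY_r .
\end{align}
The support of $\partial\chi$ is disjoint from those of $A$ and $Y_r$. The
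extra term therefore leaves $\hj[Y_r]$ unchanged and changes $K_A$ by
$-j[(\partial\chi)X_+]$. Summing (\ref{Duh}) over all the strips, we see that
it inserts into $W$ the operator
\begin{align}
 \int_\gamma dz\,\partial\chi(z)\int_0^L\frac{dx}{2\pi i}\,j_{X_+}(z+x).
\end{align}
This current lies above all the other currents. The integrand is then
non-singular in its position, and the $x$ integral may be done first. It runs
counterclockwise over a circle in the $\zeta$ plane which encloses only
$\phi$, and gives $\rho(X_+)\phi$ by (\ref{rho}). Since
$\int dz\,\partial\chi=-1$, we obtain
\begin{align}
 \delta_XW(A,Y;\phi)=W\big(A,Y;\rho(X_+)\phi\big).
\label{Ward}
\end{align}

We now integrate this identity. Let $h_s$ and $g_s$ be the transport and the
holonomy of $sA$. For fixed profiles $Y_r^0$ and a fixed state $\phi^0$, set
\begin{align}
 X_s=-\partial_sh_s\,h_s^{-1},\qquad
 Y_r^s=h_sY_r^0h_s^{-1},\qquad \phi^s=\rho(g_s)\phi^0 .
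\end{align}
The function $X_s$ is of the type just considered, with
$X_{s,+}=-\partial_sg_s\,g_s^{-1}$. From (\ref{hol}) we find
\begin{align}
 \partial_s(sA)=D_{sA}X_s,\qquad \partial_sY_r^s=[Y_r^s,X_s],\qquad
 \partial_s\phi^s=-\rho(X_{s,+})\phi^s .
\end{align}
By (\ref{Ward}), the variation of $\phi^s$ cancels the other two, so that
\begin{align}
 \frac{d}{ds}W(sA,Y^s;\phi^s)=0
\end{align}
as a formal power series in $s$. Hence
$W(sA,Y^s;\phi^s)=W(0,Y^0;\phi^0)$. By multilinearity, this identity remains
true if $Y_r^0$ and $\phi^0$ are themselves power series in $s$. Choosing
$Y_r^0=h_s^{-1}Y_rh_s$ and $\phi^0=\rho(g_s)^{-1}\phi$, we get
\begin{align}
 W(sA,Y;\phi)=W\big(0,\,h_s^{-1}Yh_s;\,\rho(g_s)^{-1}\phi\big).
\label{final}
\end{align}

It remains to prove convergence. The adjoint action of $h_s^{-1}$ and the
matrix $\rho(g_s)^{-1}$ are obtained from finite-dimensional linear
differential equations whose coefficients are linear in $s$. They are
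therefore entire in $s$, the former in every $C^p$ norm. The functional
$W(0,\,\cdot\,;\,\cdot\,)$ is continuous and multilinear by Appendix
\ref{app:A}, so the right-hand side of (\ref{final}) is entire. The series on
the left is its Taylor series, and converges for all $s$. Setting $s=1$ gives
(\ref{master}).

\end{document}
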